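\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of an explicit zero-free region]{A short proof of an explicit zero-free region for the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M26; Secondary: 42A82}
\keywords{Riemann zeta-function, zero-free region, explicit formula, positive definite functions.}

\begin{abstract}
We give a short proof that $\zeta(\sigma+it)\neq0$ when $\abs{t}\geq2$ and $\sigma>1-1/(5.5\log\abs{t})$.
This contains the theorem of Mossinghoff and Trudgian, whose constant is $5.573412$.
The proof uses the explicit formula and a trigonometric polynomial of degree three.
It needs no numerical verification of the Riemann hypothesis and no earlier zero-free region, and every step can be checked by hand.
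\end{abstract}

\maketitle

\section{Introduction}\label{sectionIntroduction}

Write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ run over the nontrivial zeros of the Riemann zeta-function $\zeta(s)$, counted with multiplicity.
These lie in the strip $0\leq\beta\leq1$, and they are permuted by $\rho\mapsto\overline\rho$ and by $\rho\mapsto1-\overline\rho$.
Estimates for the distribution of the primes depend on keeping them away from the edges of the strip.
The first result of this kind with an explicit width is due to de la Vall\'ee Poussin, who in 1899 excluded zeros of large height from the classical region
\[
\sigma>1-\frac{1}{R_0\log\abs{t}}
\]
with $R_0=30.4679$.
By 1970 Stechkin \cite{Stechkin} had brought the constant down to $9.65$.
Table~\ref{tableHistory} shows some later values, together with the height $T_0$ up to which each proof relies on a computer verification of the Riemann hypothesis.

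\begin{table}[ht]
\centering
\caption{Some values of $R_0$, and the heights $T_0$ used to obtain them.}\label{tableHistory}
\begin{tabular}{llll}
&& $R_0$ & $T_0$\\
\hline
2002 & Ford \cite{Ford} & $8.463$ & $5.45\cdot10^{8}$\\
2005 & Kadiri \cite{Kadiri} & $5.69693$ & $3.33\cdot10^{9}$\\
2015 & Mossinghoff \& Trudgian \cite{MT} & $5.573412$ & $3.06\cdot10^{10}$\\
2024 & Mossinghoff, Trudgian \& Yang \cite{MTY} & $5.558691$ & $3\cdot10^{12}$\\
2026 & Bellotti, Trudgian \& Yang \cite{BTY} & $4.896$ & $3\cdot10^{12}$\\
\hline
\end{tabular}
\end{table}

Mossinghoff and Trudgian reached their constant by running Kadiri's iteration with a sharper error term and a trigonometric polynomial of degree $16$, which they found by simulated annealing.
The last two entries in the table refine the same method, and are also computer-assisted.
The last treats heights up to $\exp(76.47)$, and appeals to Yang's explicit form of Littlewood's region \cite{Yang} for the rest.

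Much stronger statements have recently appeared.
A preprint of OpenAI \cite{OpenAI} gives the zero-free half-plane $\sigma>7/8$, and Alp\"oge, with Claude, has released a formal proof of the Riemann hypothesis.
These arguments are far deeper than those above; according to Banks \cite{Banks}, the written versions of the second occupy several hundred pages.
We use neither of them.

The purpose of this article is to prove the main theorem of \cite{MT} briefly, from textbook facts alone.
We obtain it in the following slightly stronger form.

\begin{thm}\label{thmMain}
If $\abs{t}\geq2$ and
\[
\sigma>1-\frac{1}{5.5\log\abs{t}},
\]
then $\zeta(\sigma+it)\neq0$.
\end{thm}

In view of the results just cited, only the proof is new.
Besides the location and symmetry of the zeros recalled above, it quotes two facts about $\zeta(s)$: the explicit formula \eqref{eqnExplicit}, and the classical identity \eqref{eqnHadamard} for $\sum_\rho\re(1/\rho)$.

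Section~\ref{sectionEarlier} compares our argument with the earlier ones and identifies the ideas that we borrow.
The proof itself begins in Section~\ref{sectionTest}, where we choose a test function.
Section~\ref{sectionError} supplies three estimates for the error terms.
Section~\ref{sectionResults} deduces Theorem~\ref{thmMain}, and then shows that a polynomial of degree four gives $R_0=5.14$.

\section{Earlier methods}\label{sectionEarlier}

Kadiri's method \cite{Kadiri} applies a nonnegative trigonometric polynomial to a weighted version of $\sum\Lambda(n)n^{-s}$.
Her weight is the product of a smoothing function of Heath-Brown \cite{HB} and a factor $1-\kappa n^{-\delta}$, which Stechkin \cite{Stechkin} had introduced to exploit the pairing of $\rho$ with $1-\overline\rho$.
The point $s$ is placed to the left of $\sigma=1$, inside a known zero-free region.
One must show that the nearby pairs of zeros contribute with a favorable sign, and must bound several error terms numerically.
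The outcome is a larger region, with which the process is repeated.
We simplify this in three ways.

First, we divide the smoothing function by a hyperbolic cosine instead of using Stechkin's factor.
The sign condition is then immediate.
This device is familiar from the discriminant bounds of Odlyzko and Poitou \cite{Odlyzko,Poitou}.
For the present problem, Bellotti, Trudgian and Yang \cite[\S3]{BTY} wrote down the equivalent factor $1/(1+n^{1-2\sigma})$ and observed that it satisfies the sign condition, so theirs is the work closest to ours.
That factor does not meet the hypotheses of their one-sided explicit formula, and they replace it by a polynomial approximation, for which they verify the sign condition by computer.
In the symmetric explicit formula no approximation is needed.

Second, the same positivity makes the gamma-factor term an average with respect to a probability measure, so that Jensen's inequality bounds it at every height.
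The bound contains the constant $-\log2\pi$, and this pays for all of the other errors once the height exceeds $9$.
Thus $T_0$ plays no part.

Third, we replace the iteration by the choice of a single zero, one that maximizes $\beta+1/(R_0\log\gamma)$.
This is a variant of the choice of a nearly extremal zero in \cite{Ford} and \cite[\S5]{MTY}.
Our maximum is attained, and no initial region is required.

\section{The test function}\label{sectionTest}

Let $f$ be a real, even, compactly supported function of class $C^2$, and put
\[
F(z)=\int_{-\infty}^{\infty}f(x)e^{zx}\,dx=2\int_0^\infty f(x)\cosh(zx)\,dx.
\]
Then $F$ is even and entire, and $F(z)=O(\abs{z}^{-2})$ in each vertical strip.
The Guinand--Weil explicit formula states that, for every real $t$,
\begin{equation}\label{eqnExplicit}
\sum_\rho F(\rho-\tfrac12-it)=2\re F(\tfrac12+it)+J(t)-2\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}f(\log n)\cos(t\log n).
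\end{equation}
Here the sum over zeros converges absolutely and, with $\psi=\Gamma'/\Gamma$,
\[
J(t)=\frac1{2\pi}\int_{-\infty}^\infty F(iy)\left\{\re\psi\left(\frac14+\frac{i(t+y)}2\right)-\log\pi\right\}dy.
\]
This is \cite[Lemma~1]{GG} applied to $u\mapsto F(iu-it)$; see also \cite[Thm.~5.12]{IK}.

Let $p(v)=\max\{v(1-v),0\}$, and define
\[
h(u)=30\int_{-\infty}^\infty p(v)p(v+u)\,dv.
\]
Up to scaling, this function occurs in work on Linnik's constant \cite{HB,Xylouris}.
It is even and nonnegative, it vanishes for $\abs{u}\geq1$, and its Fourier transform $30\abs{\widehat p\,}^2$ is nonnegative.
For $0\leq u\leq1$ we have
\[
h(u)=(1-u)^3(1+3u+u^2)=1-5u^2+5u^3-u^5,
\]
so $h$ is of class $C^2$ on the real line.
On $[0,1]$ it decreases from $1$ to $0$, since $h'(u)=-5u(1-u)^2(2+u)$, and $\abs{h''(u)}=10\abs{1-3u+2u^3}\leq10$.
Integration gives
\begin{equation}\label{eqnMoments}
\int_0^1h(u)\,du=\frac5{12},\quad
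\int_0^1uh(u)\,du=\frac3{28},\quad
\int_0^1e^uh(u)\,du=30e-81.
\end{equation}

Given parameters $\ell$ and $\alpha$ with
\begin{equation}\label{eqnParameters}
\ell\geq10,\qquad \frac12-\frac1\ell\leq\alpha\leq\frac12,
\end{equation}
we take from now on
\[
f(x)=\frac{h(x/\ell)}{\cosh\alpha x}.
\]
Thus $f\geq0$, and for real $b$ and $y$,
\begin{equation}\label{eqnRealPart}
\re F(b+iy)=\int_{-\infty}^\infty h(x/\ell)\,\frac{\cosh bx}{\cosh\alpha x}\cos(xy)\,dx.
\end{equation}
When $b=\pm\alpha$ this is the Fourier transform of $h(x/\ell)$, and so is nonnegative.
Since $\re F$ is harmonic and tends to zero at infinity in the strip between these lines, the minimum principle gives
\begin{equation}\label{eqnPositive}
\re F(z)\geq0\qquad(\abs{\re z}\leq\alpha).
\end{equation}
To estimate the quotient in \eqref{eqnRealPart} we shall use the inequality
\begin{equation}\label{eqnCosh}
\cosh dx\leq e^{(d-c)x}\cosh cx\qquad(c\leq d,\ x\geq0).
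\end{equation}

\section{Bounding the error terms}\label{sectionError}

We need estimates for a sum over the zeros, for $J(t)$, and for $\re F$ outside the strip in \eqref{eqnPositive}.

First, we show that
\begin{equation}\label{eqnZeros}
\sum_\rho\frac1{\gamma^2}<\frac1{20},\qquad
\abs{\gamma}>4\ \text{ for all }\rho,\qquad
\abs{\gamma}>9\ \text{ if }\beta\neq\tfrac12.
\end{equation}
If $C_0$ denotes Euler's constant, then the Hadamard product gives \cite[Ch.~12]{Davenport}
\begin{equation}\label{eqnHadamard}
2\sum_\rho\re\frac1\rho=2+C_0-\log4\pi=0.046\ldots<\frac1{21}.
\end{equation}
Now $\re(1/\rho)\geq\beta/(1+\gamma^2)$, so the symmetry $\beta\mapsto1-\beta$ yields $\sum_\rho(1+\gamma^2)^{-1}<1/21$.
Hence every zero has $\gamma^2>20$, and therefore $\gamma^{-2}<\frac{21}{20}(1+\gamma^2)^{-1}$.
A zero off the critical line is one of four with the same value of $\abs\gamma$, so it has $1+\gamma^2>84$.
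This proves \eqref{eqnZeros}.

Second, we show that for every real $t$,
\begin{equation}\label{eqnGamma}
J(t)\leq\tfrac12\log(t^2+1)-\log2\pi.
\end{equation}
Let $z=\frac12+iu$ with $u$ real.
In the Euler--Maclaurin formula
\[
\psi(z)=\log z-\frac1{2z}-\int_0^\infty\frac{\{x\}(1-\{x\})}{(x+z)^3}\,dx,
\]
the modulus of the integral is at most
\[
\frac14\int_0^\infty\frac{dx}{(x^2+\abs z^2)^{3/2}}=\frac1{4\abs z^2}=\re\frac1{2z},
\]
so $\re\psi(z)\leq\log\abs z$.
The duplication and reflection formulas give
\[
\psi\Bigl(\frac{z+1}2\Bigr)+\psi\Bigl(\frac z2\Bigr)=2\psi(z)-2\log2,\qquad
\re\psi\Bigl(\frac{z+1}2\Bigr)-\re\psi\Bigl(\frac z2\Bigr)=\frac{\pi}{\cosh\pi u}>0,
\]
and it follows that $\re\psi(z/2)\leq\log\abs z-\log2$.

By \eqref{eqnPositive} and Fourier inversion, $d\mu(y)=F(iy)\,dy/2\pi$ is an even positive measure with $\int\cos(xy)\,d\mu(y)=f(x)$.
Its total mass is $f(0)=1$, and by Fatou's lemma
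\[
\int y^2\,d\mu(y)\leq\lim_{x\to0}\frac{2(1-f(x))}{x^2}=\alpha^2+\frac{10}{\ell^2}<\frac34.
\]
Jensen's inequality now gives \eqref{eqnGamma}:
\[
J(t)+\log2\pi\leq\frac12\int\log\bigl((t+y)^2+\tfrac14\bigr)\,d\mu(y)\leq\frac12\log(t^2+1).
\]

Last, we show that
\begin{equation}\label{eqnDecay}
\abs{\re F(b+iy)}\leq\frac9{y^2}\qquad(\alpha\leq\abs b\leq\tfrac12,\ y\neq0).
\end{equation}
We may take $b>0$, so that $0\leq b-\alpha\leq1/\ell$.
Put $q(x)=\cosh bx/\cosh\alpha x$ and let $x\geq0$.
Then $q(x)\leq e^{x/\ell}$ by \eqref{eqnCosh}, and
\[
\frac{q'}q=b\tanh bx-\alpha\tanh\alpha x,\qquad
\frac{q''}q=(b^2-\alpha^2)-2\alpha\,\frac{q'}q\tanh\alpha x.
\]
For $c\geq0$, the derivative of $c\tanh cx$ with respect to $c$ is $\tanh cx+cx/\cosh^2cx$, which lies in $[0,\frac32]$ because $\cosh^2v\geq1+v^2\geq2v$.
Thus $q'/q$ lies in $[0,\frac{3}{2\ell}]$, and $q''/q$ is the difference of two numbers in this interval.
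So $\abs{q'}$ and $\abs{q''}$ are both at most $\frac3{2\ell}e^{x/\ell}$.
Integrating by parts twice in \eqref{eqnRealPart} and setting $x=\ell u$, we obtain
\begin{align*}
y^2\abs{\re F(b+iy)}
&\leq2\int_0^\ell\bigl|\bigl(h(x/\ell)q(x)\bigr)''\bigr|\,dx\\
&\leq\int_0^1e^u\left(\frac{2\abs{h''(u)}+6\abs{h'(u)}}{\ell}+3h(u)\right)du\\
&\leq\frac{26e}{10}+3(30e-81)<9,
\end{align*}
as required.

\section{Results}\label{sectionResults}

We now prove Theorem~\ref{thmMain}.
Put $R=11/2$, and suppose that the theorem is false.
Then the quantity
\[
\beta+\frac1{R\log\gamma}
\]
exceeds $1$ for some zero with $\gamma>0$; recall that all such zeros have $\gamma>4$.
For each $\varepsilon>0$ it exceeds $1+\varepsilon$ for only finitely many of them, so it attains its maximum at a zero $\rho_0=\beta_0+i\gamma_0$.
We have $\beta_0>1-1/(R\log4)>1/2$, and hence $\gamma_0>9$ by \eqref{eqnZeros}.
Define
\[
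\ell=R\log\gamma_0,\qquad
\delta=\frac1{R\log\gamma_0}-\frac1{R\log6\gamma_0},\qquad
\alpha=\min\left\{\tfrac12,\ \beta_0-\tfrac12+\delta\right\}.
\]
Then $\ell>2R>10$, $0<\delta<1/\ell$, and $\ell^2\delta<R\log6$.
Since $1-1/\ell<\beta_0\leq1$, we also have
\begin{equation}\label{eqnGaps}
0\leq\alpha-(\beta_0-\tfrac12)\leq\delta,\qquad
0\leq\tfrac12-\alpha\leq\frac1\ell-\delta.
\end{equation}
In particular, \eqref{eqnParameters} holds.
By the choice of $\rho_0$, every zero with $0<\gamma\leq6\gamma_0$ has $\beta\leq\beta_0+\delta$.
The symmetries of the zeros therefore give
\begin{equation}\label{eqnNear}
\abs{\beta-\tfrac12}\leq\alpha\qquad\text{whenever }\abs\gamma\leq6\gamma_0.
\end{equation}
We shall derive incompatible lower and upper bounds for
\[
D=16F(\beta_0-\tfrac12)-10F(\tfrac12).
\]

For the lower bound, \eqref{eqnCosh} and \eqref{eqnGaps} show that, for $x\geq0$,
\[
\frac{\cosh((\beta_0-\frac12)x)}{\cosh\alpha x}\geq e^{-\delta x}\geq1-\delta x,\qquad
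\frac{\cosh(x/2)}{\cosh\alpha x}\leq e^{x/\ell-\delta x}\leq e^{x/\ell}-\delta x,
\]
where the final step uses $x/\ell-\delta x\geq0$.
By \eqref{eqnRealPart} and \eqref{eqnMoments},
\begin{equation}\label{eqnMainTerms}
F(\beta_0-\tfrac12)\geq\frac56\ell-\frac3{14}\ell^2\delta,\qquad
F(\tfrac12)\leq(60e-162)\ell-\frac3{14}\ell^2\delta.
\end{equation}
From $e<2.718282$ we get $4900/3-600e>2.364>13/R$, and from $\log6<1.8$ we get $\frac97R\log6<13$.
Hence
\begin{equation}\label{eqnLower}
D\geq\left(\frac{4900}3-600e\right)\ell-\frac97\ell^2\delta>13\log\gamma_0-13.
\end{equation}

For the upper bound we use the classical polynomial \cite{Landau}
\[
\sum_{k=0}^3a_k\cos k\varphi=5+8\cos\varphi+4\cos2\varphi+\cos3\varphi=(1+\cos\varphi)(1+2\cos\varphi)^2\geq0.
\]
Take real parts in \eqref{eqnExplicit} at $t=k\gamma_0$, multiply by $a_k$, and sum over $k$.
As $f\geq0$, the primes make a nonpositive contribution, so
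\begin{equation}\label{eqnMaster}
\sum_{k=0}^3a_k\sum_\rho\re F(\rho-\tfrac12-ik\gamma_0)
\leq\sum_{k=0}^3a_k\bigl\{2\re F(\tfrac12+ik\gamma_0)+J(k\gamma_0)\bigr\}.
\end{equation}
On the left, the two distinct zeros $\rho_0$ and $1-\overline{\rho_0}$ contribute $16F(\beta_0-\frac12)$ at $k=1$.
All other terms with $\abs{\beta-\frac12}\leq\alpha$ are nonnegative, by \eqref{eqnPositive}.
The remaining zeros have $\abs\gamma>6\gamma_0$ by \eqref{eqnNear}, and so $\abs{\gamma-k\gamma_0}\geq(1-k/6)\abs\gamma$.
By \eqref{eqnDecay} and \eqref{eqnZeros}, their total contribution has absolute value at most
\begin{equation}\label{eqnFar}
\frac9{20}\sum_{k=0}^3\frac{a_k}{(1-k/6)^2}=\frac9{20}\left(5+\frac{288}{25}+9+4\right)<13.3.
\end{equation}
On the right of \eqref{eqnMaster}, we apply \eqref{eqnGamma} and \eqref{eqnDecay}.
The expression in braces is at most $2F(\frac12)-\log2\pi$ when $k=0$, and at most $\log k\gamma_0-\log2\pi+18.5/(k\gamma_0)^2$ when $k\geq1$.
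Since $\gamma_0>9$, the right side exceeds $10F(\frac12)+13\log\gamma_0$ by at most
\begin{equation}\label{eqnConstant}
\log48-18\log2\pi+\frac{18.5}{81}\left(8+1+\frac19\right)<3.9-33+2.1=-27.
\end{equation}
Combining \eqref{eqnMaster}, \eqref{eqnFar} and \eqref{eqnConstant}, we find that
\[
D<13\log\gamma_0-13.7.
\]
This contradicts \eqref{eqnLower}, and Theorem~\ref{thmMain} is proved. \qed

\subsection{A smaller constant}\label{subsectionSmaller}

One more term in the polynomial gives $R_0=5.14$.
Repeat the argument with $R=5.14$, with $8\gamma_0$ in place of $6\gamma_0$, and with
\[
18+30\cos\varphi+17\cos2\varphi+6\cos3\varphi+\cos4\varphi=2(1+\cos\varphi)^2(1+2\cos\varphi)^2.
\]
We still have $\ell>2R>10$, while now $\ell^2\delta<R\log8$ and $D=60F(\beta_0-\frac12)-36F(\frac12)$.
By \eqref{eqnMainTerms},
\[
D\geq(5882-2160e)\ell-\frac{36}7R\log8>54\log\gamma_0-55.
\]
The bounds \eqref{eqnFar} and \eqref{eqnConstant} become
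\[
\frac9{20}\sum_{k=0}^4\frac{a_k}{(1-k/8)^2}<48.1
\]
and
\[
\sum_{k=1}^4a_k\log k-72\log2\pi+\frac{18.5}{81}\sum_{k=1}^4\frac{a_k}{k^2}<19.8-132.3+8=-104.5.
\]
Thus $D<54\log\gamma_0-56.4$, which is again a contradiction.
So Theorem~\ref{thmMain} holds with $5.14$ in place of $5.5$.

\end{document}
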